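\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
{\theoremstyle{remark}\newtheorem{remark}{Remark}}
\numberwithin{equation}{section}

\newcommand\bbR{\mathbb{R}}
\newcommand\He{\mathit{He}}
\newcommand\cD{\mathcal{D}}
\newcommand\bh{\boldsymbol{h}}
\newcommand\bmm{\boldsymbol{m}}
\newcommand\bg{\boldsymbol{\gamma}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm{d}}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Conservative Globally Hyperbolic Regularization of Grad's Moment
System in One Space Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Fan and Li made the one-dimensional Grad system globally hyperbolic by
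adding a non-conservative product to its last equation. We show that global
hyperbolicity is compatible with the conservation form. For every order
$M\geqslant3$ we construct a smooth, Galilean and scale invariant closure
which is strictly hyperbolic at all states of positive density and
temperature, and which is identical to Grad's closure near the Maxwellians.
Such a closure can also be symmetric under reflection of the velocity if and
only if $M$ is even or $M\in\{3,5\}$. On realizable states, all these
properties can be combined at every order. The proof of the last statement
provides an explicit closure that is strictly hyperbolic on the realizable
set for every odd $M$.
\end{abstract}

\section{Introduction}

The moment method of Grad \cite{Grad} replaces the Boltzmann equation by
balance laws for the velocity moments of orders $0,\dots,M$. In one
dimension these equations are hyperbolic near equilibrium, but not far from
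it. Cai, Fan and Li \cite{CFL} computed their characteristic polynomial and
found a correction of the last equation which restores strict hyperbolicity
for every $M$ and at every state of positive density and temperature. They
later extended the correction to several dimensions \cite{CFL2}. The
corrected equation is not in conservation form, so its shocks depend on the
choice of a path in the sense of \cite{DLM}.

Conservative hyperbolic closures have been sought along other lines. The
maximum entropy closure \cite{Levermore} is singular at equilibrium
\cite{Junk}. For even $M$, Fox and Laurent \cite{FL} introduced the
hyperbolic quadrature method of moments (HyQMOM), whose hyperbolicity on the
realizable set was proved at all even orders by Zhang, Chen, Huang and Yong
\cite{ZCHY} and by Yilmaz, Oblapenko and Torrilhon \cite{YOT}. It does not
reduce to Grad's closure near equilibrium: for $M=4$ its reduced equilibrium
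speeds are $0,\pm1,\pm\sqrt6$ rather than the zeros of $\He_5$. For odd $M$
less is known. There is a hyperbolic closure in
\cite[Section 4]{ZCHY}, but it is not scale invariant. Morin and McDonald
\cite{MM} proposed an invariant closure with numerical evidence of
hyperbolicity. Bandopadhyay \cite{Ban} embedded it in a family, and reported
in June 2026 that a proof of hyperbolicity was missing for odd $M>3$. All of
this work on orthogonal polynomial closures concerns realizable states, which
for $M\geqslant4$ form a proper subset of the states covered by \cite{CFL}.

This paper removes the non-conservative term from the main theorem of
\cite{CFL}, without restricting the order or the state space. For every
$M\geqslant3$ we obtain a Galilean and scale invariant system of balance laws
which is strictly hyperbolic whenever density and temperature are positive,
and which coincides with Grad's system in a neighbourhood of the Maxwellians
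(Theorem \ref{thm:main}). We then ask whether the remaining symmetry of the
kinetic equation, reflection of the velocity, can be kept too. This is
possible exactly when $M$ is even or $M\in\{3,5\}$; on the realizable set it
is possible for all $M$ (Theorem \ref{thm:sym}).

The starting observation is that the value of the characteristic polynomial
at $\xi$ is a derivative of the closure relation, taken in the direction of a
point mass at $\xi$. Real roots can thus be forced by making a few
directional derivatives large, with alternating signs, and this can be
arranged by induction on the order. Grad's closure is then inserted near
equilibrium by a logarithmic cut-off, along a path of real-rooted polynomials
supplied by the backward heat equation.

Section \ref{sec:moment} fixes the notation and computes the characteristic
polynomial of an invariant closure. Section \ref{sec:hyp} contains the
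construction, and Section \ref{sec:sym} treats reflection symmetry.
Collision terms are discussed in Section \ref{sec:col}, and Section
\ref{sec:end} lists what remains open.

\section{Conservative closures in kinetic theory}\label{sec:moment}

\subsection{The moment equations}

Let $f(t,x,\xi)$, with $x,\xi\in\bbR$, solve
$\partial_tf+\xi\partial_xf=Q(f,f)$, and let $m_k=\int\xi^kf\dd\xi$. Fix
$M\geqslant3$ and put $N=M+1$. A \emph{closure} is a function $F$ of
$\bmm=(m_0,\dots,m_M)$. It defines the system
\begin{equation}\label{eq:system}
\frac{\partial m_k}{\partial t}+\frac{\partial m_{k+1}}{\partial x}=s_k,
\quad 0\leqslant k\leqslant M,\qquad m_N=F(\bmm).
\end{equation}
The collision terms $s_k$ play no role before Section \ref{sec:col}. We write
$\av{\cdot}$ for the linear functional on polynomials with $\av{\xi^k}=m_k$,
and set $\rho=m_0$, $u=m_1/m_0$, $\theta=m_2/m_0-u^2$. The state space of
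\cite{CFL} and the realizable set are
\[
\Omega=\{\rho>0,\ \theta>0\},\qquad
\Omega^+=\{(m_{i+j})_{0\leqslant i,j\leqslant\lfloor M/2\rfloor}
\text{ is positive definite}\}\subset\Omega .
\]

Let $\He_k$ be the monic Hermite polynomials for the weight $e^{-z^2/2}$, and
\[
h_k=\frac1\rho\Big\langle\He_k\Big(\frac{\xi-u}{\sqrt\theta}\Big)\Big\rangle,
\qquad\text{so that}\quad h_0=1,\quad h_1=h_2=0.
\]
In the notation of \cite{CFL}, $h_k=k!\,f_k/(\rho\theta^{k/2})$. The
quantities $\rho,u,\theta$ and $\bh=(h_3,\dots,h_M)\in\bbR^{M-2}$ are global
coordinates on $\Omega$, and the Maxwellians are given by $\bh=0$.

A closure is \emph{invariant} if its graph is preserved when $f$ is
multiplied by a positive constant and when $\xi$ is translated or dilated.
This is the gauge invariance of \cite{YOT}. It holds exactly when the closure
can be written as
\[
h_N=H(\bh).
\]
Grad's closure is $H=0$. An invariant closure is \emph{symmetric} if its
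graph is also preserved by $\xi\mapsto-\xi$, which acts by
$h_k\mapsto(-1)^kh_k$.

\subsection{The characteristic polynomial}

The flux Jacobian $\mathbf A$ of \eqref{eq:system} is a companion matrix with
characteristic polynomial $\xi^N-\sum_k(\partial F/\partial m_k)\xi^k$. It is
therefore real diagonalizable if and only if this polynomial has $N$ simple
real roots. So hyperbolicity and strict hyperbolicity are the same here.

For a function $\Phi(m_0,\dots,m_N)$ define the polynomial
\[
\cD\Phi(\xi)=\sum_k\frac{\partial\Phi}{\partial m_k}\,\xi^k .
\]
Being a directional derivative, $\cD$ obeys the product and chain rules. If
$\Phi$ vanishes on the graph of $F$, then on this graph
\begin{equation}\label{eq:conormal}
\cD\Phi(\xi)=\frac{\partial\Phi}{\partial m_N}\,|\xi\mathbf I-\mathbf A|.
\end{equation}
For $k\geqslant3$ let
\begin{equation}\label{eq:E}
E_k(z)=\He_k(z)-h_k-kh_{k-1}z-\tfrac k2\big(h_k+(k-1)h_{k-2}\big)(z^2-1).
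\end{equation}

\begin{lemma}\label{lem:cp}
With $z=(\xi-u)/\sqrt\theta$, one has $\rho\,\cD h_k(\xi)=E_k(z)$. The
characteristic polynomial of the closure $h_N=H(\bh)$ is
$\theta^{N/2}P_H(z)$, where
\begin{equation}\label{eq:PH}
P_H=E_N\big|_{h_N=H}-\sum_{k=3}^M\frac{\partial H}{\partial h_k}E_k .
\end{equation}
\end{lemma}

\begin{proof}
We have $\cD\rho=1$, $\cD u=\sqrt\theta z/\rho$ and
$\cD\theta=\theta(z^2-1)/\rho$. The first claim follows by differentiating
the definition of $h_k$, since $\He_k'=k\He_{k-1}$ and
$z\He_k'=k\He_k+k(k-1)\He_{k-2}$. The second is \eqref{eq:conormal} for
$\Phi=h_N-H$.
\end{proof}

For $H=0$ this is the formula of \cite[Theorem 1]{CFL}. We call $H$
\emph{hyperbolic at $\bh$} if $P_H$ has $N$ simple real roots there. A
\emph{local closure} is a function $H_0$ which is smooth near $0$, vanishes
at $0$ and is hyperbolic at $0$. Grad's closure is an example, because its
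polynomial at $0$ is $\He_N$.

\section{Conservative hyperbolic moment system}\label{sec:hyp}

The system of \cite{CFL} has the reduced characteristic polynomial $\He_N$ at
every state. A conservative system cannot have this property: by
\eqref{eq:PH}, $P_H=\He_N$ forces $\nabla H=0$ and then $h_M=0$. We therefore
let the speeds vary with $\bh$. The main result is the following.

\begin{theorem}\label{thm:main}
Let $M\geqslant3$ and let $H_0$ be a local closure, for instance Grad's.
There is a function $H\in C^\infty(\bbR^{M-2})$, equal to $H_0$ near $0$,
such that the system \eqref{eq:system} with the closure $h_N=H(\bh)$ is
strictly hyperbolic on all of $\Omega$. If $M$ is even and $H_0$ is
symmetric, then $H$ can be chosen symmetric.
\end{theorem}

We first construct one globally hyperbolic closure, and then modify it near
equilibrium. In this section we take $\rho=\theta=1$ and $u=0$, so that
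$\cD h_k=E_k$.

\subsection{Construction of a globally hyperbolic closure}

\begin{definition}
Let $\phi$ and $W$ be smooth functions of $(h_3,\dots,h_n)\in\bbR^{n-2}$ with
$W\geqslant\max\{2,|h_3|,\dots,|h_n|\}$, and put
$\omega(z)=1+z^2+|\cD\log W(z)|$. The pair $(\phi,W)$ is \emph{steep of order
$n$} if there are constants $c,p>0$ such that at every point
\begin{enumerate}
\item[(a)] the coefficients of $\cD\phi$ and $\cD\log W$ have modulus at most
$W^p$;
\item[(b)] there are test points $z_0<\dots<z_n$ in $[-W^p,W^p]$ with
$(-1)^{n-j}\cD\phi(z_j)\geqslant c\,\omega(z_j)$.
\end{enumerate}
\end{definition}

The test points need not depend continuously on the state.

\begin{lemma}\label{lem:base}
The pair $\phi=\arsinh(h_3/2)$, $W=(4+h_3^2)^{1/2}$ is steep of order $3$.
\end{lemma}

\begin{proof}
Write $s=h_3$. Then $E_3=z^3-3z-\frac s2(3z^2-1)$, $\cD\phi=E_3/W$ and
$\cD\log W=(s/W)\cD\phi$. This gives (a), and
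$|\cD\log W|\leqslant|\cD\phi|$. For $s\geqslant0$ take the test points
$-3$, $-\frac12$, $1$ and $z_3=3+3s$. We find
\[
E_3(-3)=-18-13s,\quad E_3(-\tfrac12)=\frac{11+s}8,\quad E_3(1)=-2-s,\quad
E_3(z_3)\geqslant\frac{z_3^3}6=\frac{1+s}2z_3^2 .
\]
Since $W\leqslant2(1+s)$, (b) follows. For $s<0$, use that $E_3$ changes sign
under $(z,s)\mapsto(-z,-s)$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $(\phi,W)$ be steep of order $n$, and let $l\in\{n+1,n+2\}$. Put
$r=n(p+1)$ and
\[
U=W^r\ \text{ if } l=n+1,\qquad
U=(W^{2r}+h_{n+1}^2)^{1/2}\ \text{ if } l=n+2 .
\]
If the constant $A$ is large enough, then the pair
\[
\tilde\phi=\arsinh(h_l/U)-A\phi,\qquad \tilde W=(U^2+h_l^2)^{1/2}
\]
is steep of order $l$.
\end{lemma}

\begin{proof}
Constants $C$ below depend neither on the state nor on $A$. The chain rule
gives
\begin{equation}\label{eq:chain}
\begin{gathered}
\cD\log U=\frac{rW^{2r}\cD\log W+h_{n+1}E_{n+1}}{U^2},\qquad
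\cD\log\tilde W=\frac{U^2\cD\log U+h_lE_l}{\tilde W^2},\\
\cD\tilde\phi=\frac{E_l-h_l\,\cD\log U}{\tilde W}-A\,\cD\phi ,
\end{gathered}
\end{equation}
where the term $h_{n+1}E_{n+1}$ in $\cD\log U$ is omitted if $l=n+1$.

Consider the old test points. They satisfy $(1+|z_j|)^n\leqslant W^r$, so by
\eqref{eq:E}
\[
|E_k(z_j)|\leqslant C(1+z_j^2)\Big(W^r+\max_{3\leqslant i\leqslant k}|h_i|\Big),
\qquad k\leqslant l .
\]
Hence $|E_l(z_j)|\leqslant C(1+z_j^2)\tilde W$, and
$|E_{n+1}(z_j)|\leqslant C(1+z_j^2)U$ if $l=n+2$. By \eqref{eq:chain}, the
three quantities $\cD\log U$, $\cD\log\tilde W$ and $\cD\tilde\phi+A\cD\phi$
are bounded in modulus by $C\omega$ at $z_j$. Fix $A\geqslant(C+1)/c$, and
let $\tilde\omega=1+z^2+|\cD\log\tilde W|$. Then
\[
(-1)^{n+1-j}\,\cD\tilde\phi(z_j)\geqslant\omega(z_j)\geqslant
\tilde\omega(z_j)/(C+1).
\]

Since $\tilde W\geqslant W\geqslant2$, \eqref{eq:chain} also shows that all
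coefficients of $\cD\tilde\phi$ and $\cD\log\tilde W$ are bounded by a fixed
power of $\tilde W$. These polynomials have degree at most $l$, and their
coefficients of $z^l$ are $1/\tilde W$ and $h_l/\tilde W^2$. If $R=\tilde W^q$
with a sufficiently large constant $q>p$, it follows that
\[
(\pm1)^l\,\cD\tilde\phi(\pm R)\geqslant\frac{R^l}{2\tilde W},\qquad
\tilde\omega(\pm R)\leqslant\frac{2R^l}{\tilde W}.
\]
Thus (b) holds with the test points $z_0,\dots,z_n,R$ if $l=n+1$, and with
$-R,z_0,\dots,z_n,R$ if $l=n+2$.
\end{proof}

\begin{proposition}\label{prop:global}
For every $M\geqslant3$ there is a smooth function $H_1$ with $H_1(0)=0$
which is hyperbolic on all of $\bbR^{M-2}$. For even $M$ it is symmetric.
\end{proposition}

\begin{proof}
Start from Lemma \ref{lem:base} and raise the order to $N$ by Lemma
\ref{lem:step}. Use steps of two, followed by one step of one if $N$ is even.
In the notation of the last step, $\tilde\phi=0$ is the graph of
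\begin{equation}\label{eq:H1}
H_1=U\sinh(A\phi).
\end{equation}
By \eqref{eq:conormal}, $P_{H_1}=\tilde W\,\cD\tilde\phi$ on this graph. This
polynomial changes sign $N$ times, so it has $N$ simple real roots. Every
$\phi$ in the induction vanishes at the origin, whence $H_1(0)=0$. If $N$ is
odd, every $\phi$ is odd and every $W$ and $U$ is even under
$h_k\mapsto(-1)^kh_k$. So $H_1$ is symmetric.
\end{proof}

For example, the five-moment closure obtained in this way is
\[
h_5=\big((4+h_3^2)^r+h_4^2\big)^{1/2}\sinh\big(A\arsinh(h_3/2)\big).
\]

\subsection{Matching at equilibrium}

For $\bg=(\gamma_3,\dots,\gamma_M)$ let
$P^{\bg}=\He_N-\sum_k\gamma_k\He_k$. Let $\Gamma$ be the open set of those
$\bg$ for which $P^{\bg}$ has $N$ simple real roots. By \eqref{eq:PH}, the
gradient at $0$ of a local closure lies in $\Gamma$.

\begin{lemma}\label{lem:path}
If $\bg\in\Gamma$ and $0\leqslant s\leqslant1$, then
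$\bg_s=(s^{N-k}\gamma_k)_k\in\Gamma$.
\end{lemma}

\begin{proof}
The case $s=0$ is clear. For $s>0$, the identity
$\He_k=e^{-\partial_z^2/2}z^k$ gives
\[
P^{\bg_s}=e^{-(1-s^2)\partial_z^2/2}\big[s^NP^{\bg}(z/s)\big].
\]
It remains to recall the classical fact that $e^{-t\partial_z^2/2}$,
$t\geqslant0$, preserves the property of having only simple real roots.
Indeed, while the roots are real and simple, they move by
$\dot z_i=\sum_{j\ne i}(z_i-z_j)^{-1}$. Therefore
$\frac{\mathrm d}{\mathrm dt}\sum_{i<j}\log|z_i-z_j|=\sum_i\dot z_i^2
\geqslant0$, and the discriminant cannot reach zero.
\end{proof}

The cut-off in the next lemma is the device behind the local flexibility
lemma of Gromov and of B\"ar and Hanke \cite{BH}. We give the short argument
needed here.

\begin{lemma}\label{lem:match}
Let $H_0$ and $H_1$ be local closures. For small $\eps>0$ there is a smooth
function $H$ on the domain of $H_1$ which equals $H_0$ for
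$|\bh|\leqslant\eps^2$, equals $H_1$ for $|\bh|\geqslant\eps$, and is
hyperbolic and of size $O(\eps)$ for $|\bh|\leqslant\eps$. If $H_0$ and $H_1$
are symmetric, so is $H$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:path} joins both gradients at the origin to $0$ within
$\Gamma$. After reparametrization we get a smooth path
$\bg:[0,1]\to\Gamma$ with $\bg(i)=\nabla H_i(0)$ for $i=0,1$. Take a smooth
$\beta_0:\bbR\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Put $\beta=\beta_0(2-\log|\bh|/\log\eps)$ and
\[
H=\bg(\beta)\cdot\bh+(1-\beta)\big(H_0-\bg(0)\cdot\bh\big)
+\beta\big(H_1-\bg(1)\cdot\bh\big).
\]
This has the stated values for $|\bh|\leqslant\eps^2$ and
$|\bh|\geqslant\eps$. Since $|\bh||\nabla\beta|=O(1/|\log\eps|)$, we have
$H=O(\eps)$ and $\nabla H=\bg(\beta)+O(1/|\log\eps|)$ for
$|\bh|\leqslant\eps$. By \eqref{eq:E} and \eqref{eq:PH}, the coefficients of
$P_H-P^{\bg(\beta)}$ are then $O(1/|\log\eps|)$. The path is a compact subset
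of $\Gamma$, so $H$ is hyperbolic there if $\eps$ is small. In the symmetric
case $\gamma_k$ vanishes along the path whenever $N-k$ is odd, and hence $H$
is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:match} to $H_0$ and to the function $H_1$ of Proposition
\ref{prop:global}.
\end{proof}

\section{Reflection symmetry}\label{sec:sym}

For odd $M$ the closure \eqref{eq:H1} is not symmetric. The next theorem
determines when this can be repaired.

\begin{theorem}\label{thm:sym}
Let $M\geqslant3$ and let $H_0$ be a symmetric local closure, for instance
Grad's.
\begin{enumerate}
\item[(i)] A smooth symmetric closure which equals $H_0$ near equilibrium and
is hyperbolic on $\Omega$ exists if and only if $M$ is even or
$M\in\{3,5\}$. For odd $M\geqslant7$, no symmetric closure of class $C^1$ is
hyperbolic on $\Omega$, whatever its behaviour near equilibrium.
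\item[(ii)] For every $M$ there is a smooth symmetric closure on $\Omega^+$
which equals $H_0$ near equilibrium, is strictly hyperbolic on $\Omega^+$,
and makes $(m_0,\dots,m_N)$ realizable.
\end{enumerate}
\end{theorem}

The system of \cite{CFL} is invariant and symmetric for all $M$. Part (i)
shows that for odd $M\geqslant7$ no system of the form \eqref{eq:system} can
share these properties and its global hyperbolicity. The proof occupies three
subsections, in all of which $N=2n$ is even.

\subsection{The obstruction}

\begin{proposition}\label{prop:nogo}
If $n\geqslant4$, no symmetric closure $F\in C^1(\Omega)$ is hyperbolic on
$\Omega$.
\end{proposition}

\begin{proof}
Suppose that $F$ is such a closure. Consider the states with $m_0=m_2=1$,
$m_4=k$, $m_6=w$ and all other retained moments zero. By symmetry, the
derivatives of $F$ with respect to odd moments vanish there. The
characteristic polynomial is thus even, and has the form
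\[
\prod_{i=1}^n(\xi^2-y_i)=\sum_{j=0}^n(-1)^{n-j}p_j\xi^{2j},\qquad y_i>0 .
\]
The $p_j$ are positive and continuous in $(k,w)$, and $p_n=1$. By Newton's
inequalities the ratios $r_j=p_{j-1}/p_j$ increase strictly with $j$. Write
$r=r_3$. Then
\begin{equation}\label{eq:newton}
p_1<rp_2=r^2p_3,\qquad p_3=r_4\cdots r_n>r^{n-3}.
\end{equation}
The function $\Psi=(-1)^{n+1}F$ satisfies
$\partial\Psi/\partial m_{2j}=(-1)^jp_j$. In particular $\Psi_k=p_2>0$ and
$\Psi_w=-p_3$. Euler's identities for the scalings of mass and velocity read
\begin{equation}\label{eq:euler}
\Psi=p_0-p_1+kp_2-wp_3,\qquad n\Psi=-p_1+2kp_2-3wp_3 .
\end{equation}
Eliminating first $\Psi$ and then $k$, and using $p_0>0$ and
\eqref{eq:newton}, we obtain
\begin{align}
(n-2)k&<(n-1)r+(n-3)w/r,\label{eq:bar1}\\
(n-2)\Psi&<p_3(r^2-w).\label{eq:bar2}
\end{align}

On the half-line $k=0$, $w>0$, the second identity in \eqref{eq:euler} gives
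$\Psi<0$ and $\partial_w|\Psi|=p_3<n|\Psi|/(3w)$. Hence
$|\Psi(0,w)|\leqslant Cw^{n/3}$ and $p_3(0,w)\leqslant Cw^{n/3-1}$ for
$w\geqslant1$. With \eqref{eq:newton} and $\Psi_k>0$, this yields
\begin{equation}\label{eq:growth}
r(0,w)\leqslant Cw^{1/3},\qquad \Psi(k,w)\geqslant-Cw^{n/3}
\qquad(k\geqslant0,\ w\geqslant1).
\end{equation}

Let $R$ be large and $w_0=2R^2$. We follow $r$ along the two segments
\[
(0,w_0)\longrightarrow(3R,w_0)\longrightarrow(3R,0).
\]
At the start $r<R$, by \eqref{eq:growth}. If $r=R$ somewhere on the first
segment, then \eqref{eq:bar2} and \eqref{eq:newton} give
$(n-2)\Psi<-R^{n-1}$. This contradicts \eqref{eq:growth}, because
$n-1>2n/3$. If $r=R$ somewhere on the second segment, then \eqref{eq:bar1}
gives $(3n-6)R<(3n-7)R$, which is false. By continuity $r<R$ at $(3R,0)$. But
there \eqref{eq:bar1} gives $r>3R(n-2)/(n-1)>R$, a contradiction.
\end{proof}

\subsection{Realizable states}

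Let $n\geqslant2$ and $\bmm\in\Omega^+$. The retained moments determine monic
orthogonal polynomials $Q_0,\dots,Q_n$ with
$Q_{k+1}=(\xi-a_k)Q_k-b_kQ_{k-1}$, where
$b_k=\av{Q_k^2}/\av{Q_{k-1}^2}>0$ for $1\leqslant k<n$. The zeros
$x_1,\dots,x_n$ of $Q_n$ are real and strictly interlace those of $Q_{n-1}$.
They are the eigenvalues of the Jacobi matrix, so their mean is
$\bar a=\frac1n\sum_{k<n}a_k$, and
\[
S:=\sum_{i=1}^n(x_i-\bar a)^2
=\sum_{k=0}^{n-1}(a_k-\bar a)^2+2\sum_{k=1}^{n-1}b_k>0 .
\]
The closure below is a variant of that of Morin and McDonald \cite{MM}; see
Remark \ref{rem:MM}. Computing characteristic polynomials by orthogonality
goes back to \cite{FL,ZCHY,YOT}.

\begin{proposition}\label{prop:real}
The relation
\begin{equation}\label{eq:op}
\av{Q_n^2}=\frac{S}{n-1}\av{Q_{n-1}^2}
\end{equation}
defines a smooth symmetric closure on $\Omega^+$. It is exact for
Maxwellians, makes $(m_0,\dots,m_{2n})$ realizable, and is strictly
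hyperbolic on $\Omega^+$. Its characteristic polynomial $P$ is given by
\begin{equation}\label{eq:opP}
(n-1)P=(n+1)Q_n^2-2(\xi-\bar a)Q_nQ_{n-1}-S\,Q_{n-1}^2 .
\end{equation}
\end{proposition}

\begin{proof}
The moment $m_{2n}$ occurs only on the left of \eqref{eq:op}, with
coefficient one. Both sides transform in the same way under affine changes of
$\xi$ and under scaling of the mass. Realizability follows from
$\av{Q_n^2}>0$. For a Maxwellian, $a_k=u$ and $b_k=k\theta$, so
$S=n(n-1)\theta$ and \eqref{eq:op} holds.

Differentiating the orthogonality relations gives
\[
\cD\av{Q_k^2}=Q_k(\xi)^2,\qquad
\cD\big(Q_n(X)\big)=-Q_n(\xi)\sum_{k<n}\frac{Q_k(\xi)Q_k(X)}{\av{Q_k^2}} .
\]
Write $Q_n(X)=X^n-e_1X^{n-1}+e_2X^{n-2}-\cdots$ and $\nu=\av{Q_{n-1}^2}$.
Comparing coefficients and using the recurrence, we get
\begin{equation}\label{eq:De}
\nu\,\cD e_1=Q_nQ_{n-1},\qquad \nu\,\cD e_2=Q_n^2+(e_1-\xi)Q_nQ_{n-1}.
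\end{equation}
Since $S=(1-1/n)e_1^2-2e_2$, it follows that
$\nu\,\cD S=2(\xi-\bar a)Q_nQ_{n-1}-2Q_n^2$. Now \eqref{eq:opP} is
\eqref{eq:conormal} for $\Phi=\av{Q_n^2}-S\nu/(n-1)$.

By \eqref{eq:opP}, $P$ is negative at the zeros of $Q_n$ and positive at the
zeros of $Q_{n-1}$. It is also positive near $\pm\infty$. By interlacing it
has $2n$ simple real roots.
\end{proof}

For $M=3$ we have $\Omega^+=\Omega$, and \eqref{eq:op} reads
$h_4=\frac32h_3^2$.

\begin{remark}\label{rem:MM}
The Morin--McDonald closure, as written in \cite{Ban}, is \eqref{eq:op} with
$a_{n-1}$ in place of $\bar a$ in the sum $\sum(a_k-\bar a)^2$. This replaces
$S$ by $S+nd^2$, where $d=a_{n-1}-\bar a$. The difference matters: that
closure is not hyperbolic on $\Omega^+$ for odd $M\geqslant23$.

To see this, put $y=\xi-a_{n-1}$. The first formula in \eqref{eq:De}, applied
to $Q_n$ and to $Q_{n-1}$, gives
$\nu\,\cD d=(2-1/n)Q_nQ_{n-1}-yQ_{n-1}^2$. In terms of $t=Q_n/Q_{n-1}$ the
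characteristic equation becomes
\[
(n+1)t^2-2(y+2nd)t+2ndy-S-nd^2=0 .
\]
Take $a_0=8$, $a_{n-1}=1$ and all other $a_k=-9/(n-2)$, and let all
$b_k\to0$. At $\xi=8$, a quarter of the discriminant of this quadratic tends
to $-9n^2+80n+114+81\frac{n+1}{n-2}$, which is negative for $n\geqslant12$.
Now $t=y-\sum_i\alpha_i/(\xi-y_i)$ with $\alpha_i>0$ and
$\sum\alpha_i=b_{n-1}$, and exactly one pole, say $y_1$, tends to $8$. For
$\xi=y_1+\alpha_1X$ we get $t\to7-1/X$, locally uniformly in $X\neq0$.
Hurwitz's theorem then yields non-real characteristic speeds.
\end{remark}

\subsection{The six-moment system}

\begin{proposition}\label{prop:six}
For $M=5$ there is a smooth symmetric closure which is exact for Maxwellians
and hyperbolic on $\Omega$.
\end{proposition}

\begin{proof}
Let $c_j=\av{(\xi-u)^j}/\rho$. We seek the closure in the form
$c_6=G(c_2,c_3,c_4,c_5)$, where $G$ is even in $(c_3,c_5)$ and homogeneous of
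degree $6$ when $c_j$ has weight $j$. At $\rho=1$, $u=0$ one has
$\cD c_j=\xi^j-jc_{j-1}\xi-c_j$, and the characteristic polynomial is
\begin{equation}\label{eq:P6}
P=\xi^6-6c_5\xi-(G+\cD G).
\end{equation}
We shall make $G+\cD G$ large, with alternating signs, at five test points.
In Steps 1 and 2, $\eps>0$ is small and the constants in $O(\cdot)$ are
absolute.

\emph{Step 1: a velocity scale.} The function
$\zeta(\kappa)=1+\kappa-\sqrt{1+\kappa^2}$ is concave and vanishes at $0$. It
satisfies
\[
\zeta<1,\quad \kappa\zeta'\leqslant\zeta\leqslant\kappa,\quad
\frac1{2(1+\kappa^2)}\leqslant\zeta'<2,\quad\text{and}\quad
2\zeta\leqslant\kappa\zeta'\ \text{ for }\kappa\leqslant0 .
\]
For $\mu>0$ put
$(\vartheta,v,\kappa,w)=(c_2/\mu^2,c_3/\mu^3,c_4/\mu^4,c_5/\mu^5)$ and
$e=\eps v^2$. We define $\mu$ by
\begin{equation}\label{eq:mu}
3\vartheta+e-\eps\zeta(\kappa)=1 .
\end{equation}
The left side tends to $+\infty$ as $\mu\to0$ and to $0$ as $\mu\to\infty$.
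Its derivative in $\mu$ is $-D/\mu$, where
$D=6\vartheta+6e-4\eps\kappa\zeta'$. At any solution of \eqref{eq:mu} we have
$-1<\eps\zeta<\eps$, and therefore
\[
1\leqslant D\leqslant8,\qquad \kappa>-1/\eps,\qquad
3\vartheta+e<1+\eps,\qquad |v|\leqslant\sqrt{2/\eps}.
\]
So $\mu$ is unique and smooth. It is homogeneous of degree one and even in
$c_3$.

By invariance it suffices to study states with $\rho=1$, $u=0$, $\mu=1$. Let
$T=-\cD\log\mu$. Applying $\cD$ to \eqref{eq:mu} gives
\begin{equation}\label{eq:T}
D\cdot T(\xi)=\eps\zeta'\,(\xi^4-4v\xi-\kappa)-3(\xi^2-\vartheta)
-2\eps v(\xi^3-3\vartheta\xi-v).
\end{equation}
Consequently
\begin{equation}\label{eq:Tsign}
\begin{gathered}
4T(0)-1=2(3\vartheta+e)/D>0,\\
D\cdot T(\pm1)=-3+3\vartheta+2e-\eps\kappa\zeta'+O(\sqrt\eps)
\leqslant-1+O(\sqrt\eps)<0 .
\end{gathered}
\end{equation}
If $\kappa\geqslant0$, then $3\vartheta=1-e+O(\eps)$ and $D=2+4e+O(\eps)$.
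In that case
\begin{equation}\label{eq:Tpos}
\frac14\leqslant4T(0)-1\leqslant2,\qquad
-T(\pm1)=\frac{2-e}{2+4e}+O(\sqrt\eps)\geqslant\frac16-O(\sqrt\eps).
\end{equation}

\emph{Step 2: an auxiliary function.} Let $\chi_0=3/10$,
$\chi(v)=(\chi_0^2+v^2/\eps)^{1/2}$ and $\phi=\kappa-\chi(v)$. Then
\begin{equation}\label{eq:Dphi}
\cD\phi=\big[\xi^4-4v\xi-\kappa-\chi'\,(\xi^3-3\vartheta\xi-v)\big]
+(4\kappa-3v\chi')\,T .
\end{equation}
Suppose that $\phi\geqslant0$, so that
$0\leqslant v\chi'=\chi-\chi_0^2/\chi\leqslant\chi\leqslant\kappa$. By
\eqref{eq:Tpos},
\[
\cD\phi(0)=\kappa\big(4T(0)-1\big)-v\chi'\big(3T(0)-1\big)
\geqslant\kappa\min\{4T(0)-1,\,T(0)\}\geqslant\chi_0/4 .
\]
At $\xi=\pm1$ write $\sigma=-T(\pm1)$. We have
$|v|\leqslant\sqrt\eps\,\chi$ and
$|\chi'||1-3\vartheta|\leqslant\eps^{-1/2}(e+\eps)=O(\sqrt\eps)\chi$. Hence
\begin{align*}
\cD\phi(\pm1)&=1-\kappa(1+4\sigma)+v\chi'(1+3\sigma)+O(\sqrt\eps)\chi\\
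&\leqslant1-\big(\sigma-O(\sqrt\eps)\big)\chi-(1+3\sigma)\chi_0^2/\chi .
\end{align*}
If $|v|\leqslant1$, then $\sigma=1+O(\sqrt\eps)$. By the inequality of the
arithmetic and geometric means, the last line is at most
$1-4\chi_0+O(\sqrt\eps)$. If $|v|\geqslant1$, then $\chi\geqslant\eps^{-1/2}$
and the last line is at most $1-\chi/7$. We now fix $\eps$ so small that
$\cD\phi(\pm1)\leqslant-1/10$ in both cases.

Let $t=t_0(1+\kappa^2)$, with a constant $t_0>1$. By \eqref{eq:T} and the
lower bound for $\zeta'$, we can choose $t_0$ so large that, at every state,
$T(\pm t)\geqslant1$ and the bracket in \eqref{eq:Dphi} is non-negative at
$\pm t$. For $\phi\geqslant0$ this gives
$\cD\phi(\pm t)\geqslant\chi_0T(\pm t)$.

Our test points are $-t,-1,0,1,t$, and we attach to them the signs
$\varsigma=+,-,+,-,+$. We have shown that there is a constant $\delta>0$ such
that, at all five points,
\begin{equation}\label{eq:phisign}
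\varsigma\,\cD\phi\geqslant\delta\max\{1,|1-6T|\}
\qquad\text{whenever }\phi\geqslant0 .
\end{equation}

\emph{Step 3: the closure.} At Maxwellians $v=w=0$, $\kappa=3\vartheta^2$ and
$3\vartheta>1$. So $\vartheta$ and $\phi$ take fixed values $\vartheta_*$ and
$\phi_*>\frac13-\chi_0>0$. Let $\psi_0(\phi)=\exp(2\phi/\delta-1/\phi)$ for
$\phi>0$, and $\psi_0=0$ otherwise. With constants $K,\eta>0$, set
\[
G=K\mu^6\big(\eta w^2+\psi(\phi)-1\big),\qquad
\psi=\Big(1+\frac{15\vartheta_*^3}K\Big)\frac{\psi_0}{\psi_0(\phi_*)} .
\]
This is smooth, has the required symmetries, and equals $15\theta^3$ at
Maxwellians. Using $\cD w=\xi^5-5\kappa\xi-w+5wT$, we find
\[
\frac{G+\cD G}K=(6T-1)+\eta w^2(4T-1)+2\eta w(\xi^5-5\kappa\xi)+J,\qquad
J=\psi'\,\cD\phi+(1-6T)\psi .
\]
Since $\psi'\geqslant2\psi/\delta$, \eqref{eq:phisign} gives
$\varsigma J\geqslant\psi$ at the test points. In particular $P(0)<0$, by
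\eqref{eq:P6} and \eqref{eq:Tsign}.

At the other four points, $\varsigma(6T-1)$ and $\varsigma(4T-1)$ are at
least $1$. With $Y=t^6+5|\kappa|t$ we obtain
\[
-\varsigma P\geqslant K\big(1+\eta w^2+\psi-2\eta|w|Y\big)-Y(1+6|w|).
\]
Now $\kappa$ is bounded below, $\kappa-\phi$ is bounded, and $\psi_0$ grows
exponentially. So $Y^2\leqslant C_1(1+\psi)$, with $C_1$ independent of $K$
and $\eta$. Choose $\eta=1/(4C_1)$. Then
\[
2\eta|w|Y\leqslant\tfrac12\eta w^2+2\eta Y^2
\leqslant\tfrac12(1+\eta w^2+\psi),\qquad
Y(1+6|w|)\leqslant C_2(1+\eta w^2+\psi),
\]
with $C_2$ independent of $K$. For $K>2C_2$, the monic sextic $P$ therefore
has the signs $-,+,-,+,-$ at the test points. It has six simple real roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
For even $M$ both parts follow from Theorem \ref{thm:main}, since a
realizable vector of even order stays realizable when any value of $m_N$ is
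appended. For odd $M$, apply Lemma \ref{lem:match} to $H_0$ and the closure
of Proposition \ref{prop:real}. For small $\eps$ the modified values of
$(m_0,\dots,m_N)$ are, after normalization, close to those of a Maxwellian,
and hence realizable. This proves (ii), and also (i) for $M=3$. For $M=5$,
apply Lemma \ref{lem:match} with Proposition \ref{prop:six}. The negative
part of (i) is Proposition \ref{prop:nogo}.
\end{proof}

\section{The case with collision terms}\label{sec:col}

Take $H_0=0$ in Theorem \ref{thm:main} or \ref{thm:sym}. The resulting system
is Grad's system on a neighbourhood of all Maxwellians. For any collision
model it thus has the same linearization and the same formal Chapman--Enskog
expansion as Grad's system. In particular, the loss of accuracy at the orders
$M=4,7,10,\dots$ reported in \cite[Section 5]{CFL} does not occur.

Consider the BGK source $s_k=(m_k^{\rm eq}-m_k)/\tau$, where $m_k^{\rm eq}$
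are the moments of the local Maxwellian, and denote its Jacobian by
$\mathbf B$. At each state let $\mathbf T$ be the invertible matrix that maps
an increment $\delta\bmm$ to
\[
y_k=\frac1{\sqrt{k!}}\Big\langle\He_k\Big(\frac{\xi-u}{\sqrt\theta}\Big)
\Big\rangle_{\delta\bmm},\qquad 0\leqslant k\leqslant M .
\]
The following statement gives the structural stability condition of Yong
\cite{Yong}. That condition was verified for HyQMOM in \cite{ZCHY}.

\begin{corollary}
For the closures above there is a smooth positive definite matrix
$\mathbf A_0(\bmm)$, defined on their whole domain, such that
$\mathbf A_0\mathbf A$ is symmetric. At Maxwellians,
$\mathbf A_0=\mathbf T^T\mathbf T$ and
$\mathbf{TBT}^{-1}=-\tau^{-1}\mathrm{diag}\{0,0,0,1,\dots,1\}$.
\end{corollary}

\begin{proof}
The spectral projectors $\Pi_j$ of $\mathbf A$ are smooth, because the
eigenvalues are simple. The matrix
$\mathbf A_0=\sum_j\Pi_j^T\mathbf T^T\mathbf T\Pi_j$ is positive definite and
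symmetrizes $\mathbf A$. At a Maxwellian the linearized closure is $y_N=0$,
so the Hermite recurrence shows that $\mathbf{TAT}^{-1}$ is symmetric. The
$\mathbf T\Pi_j\mathbf T^{-1}$ are then orthogonal projectors, and
$\mathbf A_0=\mathbf T^T\mathbf T$. Finally, the linearization of
$\bmm\mapsto\bmm^{\rm eq}$ keeps $y_0,y_1,y_2$ and annihilates the other
components. This gives the formula for $\mathbf B$.
\end{proof}

\begin{remark}
One would like to add a global convex entropy which is Galilean invariant
and, for given $\rho,u,\theta$, is minimal only at the Maxwellian. No such
function exists on $\Omega$ or $\Omega^+$, whatever the closure. The
mechanism is the one found by Junk \cite{Junk}. Let $\mathcal E$ be convex
and Galilean invariant, let $\bmm$ be a Maxwellian state, and let $\bmm^V$ be
its translate by the velocity $V$. As $V\to\infty$,
\[
(1-V^{-M})\bmm+V^{-M}\bmm^V\longrightarrow\bmm'=\bmm+(0,\dots,0,\rho).
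\]
The state $\bmm'$ lies in $\Omega^+$ and has the same $\rho,u,\theta$ as
$\bmm$. Convexity and continuity give
$\mathcal E(\bmm')\leqslant\mathcal E(\bmm)$.
\end{remark}

\section{Concluding remarks}\label{sec:end}

At every order, the one-dimensional Grad system has a globally hyperbolic
regularization in conservation form which leaves it unchanged near
equilibrium. Shocks of the new systems obey the classical Rankine--Hugoniot
conditions. Reflection symmetry can be added on the realizable set at every
order, and on the full state space except at the odd orders $M\geqslant7$.

Theorems \ref{thm:main} and \ref{thm:sym} are existence results. We have not
estimated the neighbourhood on which Grad's closure is retained, and the
characteristic speeds of our closures on $\Omega$ grow quickly with $|\bh|$.
The explicit closure \eqref{eq:op} is better suited to computation, but we
have not tested it numerically. The corresponding problem for rotation
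invariant closures in several dimensions is not addressed here.

\begin{thebibliography}{99}

\bibitem{Ban}
S.~Bandopadhyay.
A one-parameter family of realizability-interior closures for odd-order
kinetic moment systems. arXiv:2606.26032, 2026.

\bibitem{BH}
C.~B\"ar and B.~Hanke.
Local flexibility for open partial differential relations.
\emph{Comm. Pure Appl. Math.}, 75, 2022. arXiv:1809.05703.

\bibitem{CFL}
Z.~Cai, Y.~Fan, and R.~Li.
Globally hyperbolic regularization of Grad's moment system in one dimensional
space. \emph{Commun. Math. Sci.}, 11(2):547--571, 2013. arXiv:1111.3409.

\bibitem{CFL2}
Z.~Cai, Y.~Fan, and R.~Li.
Globally hyperbolic regularization of Grad's moment system.
\emph{Comm. Pure Appl. Math.}, 67(3):464--518, 2014.

\bibitem{DLM}
G.~Dal Maso, P.~G. LeFloch, and F.~Murat.
Definition and weak stability of nonconservative products.
\emph{J. Math. Pures Appl.}, 74(6):483--548, 1995.

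\bibitem{FL}
R.~O. Fox and F.~Laurent.
Hyperbolic quadrature method of moments for the one-dimensional kinetic
equation. \emph{SIAM J. Appl. Math.}, 82, 2022. arXiv:2103.10138.

\bibitem{Grad}
H.~Grad.
On the kinetic theory of rarefied gases.
\emph{Comm. Pure Appl. Math.}, 2(4):331--407, 1949.

\bibitem{Junk}
M.~Junk.
Domain of definition of Levermore's five-moment system.
\emph{J. Stat. Phys.}, 93(5):1143--1167, 1998.

\bibitem{Levermore}
C.~D. Levermore.
Moment closure hierarchies for kinetic theories.
\emph{J. Stat. Phys.}, 83(5--6):1021--1065, 1996.

\bibitem{MM}
W.~Morin and J.~G. McDonald.
Development of globally hyperbolic one-dimensional moment closures based on
the orthogonality of polynomials. \emph{J. Comput. Phys.}, 2025.

\bibitem{YOT}
E.~Yilmaz, G.~Oblapenko, and M.~Torrilhon.
On nonlinear closures for moment equations based on orthogonal polynomials.
arXiv:2407.05894, 2024.

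\bibitem{Yong}
W.-A. Yong.
Singular perturbations of first-order hyperbolic systems with stiff source
terms. \emph{J. Differential Equations}, 155(1):89--132, 1999.

\bibitem{ZCHY}
R.~Zhang, Y.~Chen, Q.~Huang, and W.-A. Yong.
Dissipativeness of the hyperbolic quadrature method of moments for kinetic
equations. arXiv:2406.13931, 2024.

\end{thebibliography}
\end{document}
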